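\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\fld}[1]{\textit{#1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\vis}{\operatorname{vis}}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{A reliable Turing machine with nearly logarithmic slowdown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study one-tape Turing machines whose steps may be faulty with a small
constant probability. \c{C}apuni and G\'acs simulate $t$ steps on such a machine
with slowdown $(\log t)^{O(\log\log\log t)}$. We obtain slowdown
$(\log t)^{1+o(1)}$ and prove that slowdown $\Omega(\log t)$ is necessary.
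Our running time has an extra term $s^2(\log t)^{O(1)}$, where $s$ is the space
used outside the input. This term disappears if the input is padded to the space
bound. The answer is read from the state of the head, since we also show that no
fixed tape cell can hold it against all the noise the model allows.
\end{abstract}

\section{Introduction}

What does it cost to compute with unreliable parts? For Boolean circuits, von
Neumann's method~\cite{vN} costs a logarithmic factor, and with uncoded inputs
this can be necessary~\cite{GG}. Spielman~\cite{Sp} showed how to compute in
parallel on data kept in an error-correcting code. One-dimensional cellular
automata can be made reliable through a hierarchy of
simulations~\cite{G86,G01}.

We consider the serial model of \c{C}apuni and G\'acs~\cite{CG13,CG}: a one-tape
Turing machine in which only the head makes mistakes. The condition on the noise
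goes back to Toom~\cite{Toom}.

\begin{definition}
A random set $E$ of positive integers is \emph{$\eps$-bounded} if
$\Pr(A\subseteq E)\le\eps^{|A|}$ for all finite $A$. A run under the noise $E$
obeys the transition table at all times outside $E$. At a time in $E$, called a
\emph{fault}, the new state, the written symbol and the move (left, right or
none) are arbitrary. They may depend on the whole of $E$.
\end{definition}

\begin{definition}
A \emph{block code} cuts an input $x\in\{0,1\}^n$ into blocks $x_1,\dots,x_j$ of
equal length, padding the last one, and maps it to
$u\,\psi(x_1)\cdots\psi(x_j)\,v$. Here $\psi$ is injective with values of equal
length, and $u,v,\psi$ depend only on $n$. The rest of the tape is blank. The head
starts at position $0$, which lies in $u$ or in the first block.
\end{definition}

\begin{definition}
Let the states of a machine have a field \fld{Out}. A run \emph{settles on $y$ by
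time $T$} if, for every $\tau\ge T$, at least $9/10$ of its first $\tau$ states
have $\fld{Out}=y$.
\end{definition}

The main theorem of~\cite{CG} gives the time bound
$t(\log t)^{O(\log\log\log t)}$, with blocks of size $(\log n)^{O(1)}$. We know of
no later improvement. Our results are as follows.

\begin{theorem}\label{thm:main}
For every one-tape Turing machine $G$ with finitely many possible answers there
are a one-tape machine $M$, constants $c,\eps_0>0$, and for each $n$ a block code
with blocks of $(\log n)^{1+o(1)}$ cells and total length $n(\log n)^{o(1)}$, such
that the following holds.

Suppose that on an input $x$ of length $n$, machine $G$ gives the answer $y$ after
$t$ steps, having visited $s$ cells outside the input. Put $N=n+t+16$. Start $M$
on the code of $x$ under $\eps$-bounded noise, where $\eps\le\eps_0$. Then with
probability at least $1-c\eps$ it settles on $y$ by time
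\[
 N\log N\cdot 2^{c(\log\log N)^{2/3}}+s^2(\log N)^c .
\]
\end{theorem}

Neither $M$ nor the code depends on $t$ or $s$. The time is
$N(\log N)^{1+o(1)}$ whenever $s\le N^{0.49}$. In particular this holds for every
computation whose input has been padded with blanks to its space bound.

\begin{theorem}\label{thm:lower}
Let $G$ compute the sum of its input bits modulo $3$, in linear time and with
$s=O(1)$. Fix $0<\eps<1$, a machine $M$, and block codes whose input blocks have
length at most $n/8$.
\begin{enumerate}
\item[(a)] Suppose that for every input of length $n$ and every $\eps$-bounded
noise, $M$ settles on the answer by time $T(n)$ with positive probability. Then
$T(n)=\Omega(n\log n)$.
\item[(b)] For all large $n$ and every $T$ there are an input, an $\eps$-bounded
noise and a fixed time greater than $T$ at which, with probability $1$, cell $0$
does not show the answer.
\end{enumerate}
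\end{theorem}

By (a), the exponent $1$ in Theorem~\ref{thm:main} is optimal. Two differences
from~\cite{CG} should be noted. First, their bound has no term in $s$, so ours is
not an improvement for unpadded computations with $s$ well above $\sqrt t$.
Second, they read the answer from cell $0$ at any prescribed late time. By (b),
that requirement cannot be met for all $\eps$-bounded noise, which is why we
changed it. The noise in (b) is correlated, and (b) says nothing about independent
faults.

Colonies, self-simulation and the sorting of faults into levels come
from~\cite{G86,G01}. From~\cite{CG} we take the idea that the simulated machines
obey only combinatorial constraints, the lifting of a computation to a new level,
and \emph{feathering}, which keeps the head from turning repeatedly at one place.
We use none of the results of that paper. Our method of checking coded data is
related to the use of sparse polynomials in tree codes~\cite{CHS}, and to
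streaming computation on corrupted data~\cite{GZ}. The lower bound uses Hennie's
crossing sequences~\cite{He}.

\section{Overview}

This section sets up the concepts of the proof. Section~\ref{sec:program} gives
the program. Sections~\ref{sec:decode} and~\ref{sec:scale} pass from one level to
the next, and Sections~\ref{sec:proof} and~\ref{sec:lower} prove the theorems.

\subsection{Hierarchy}

There are machines $M_k$, $k\ge k_0$, of which only $M_{k_0}$ is physical. A cell
of $M_{k+1}$ is represented by a \emph{colony} of cells of $M_k$. The current top
machine simulates $G$, and after a while it re-encodes its tape one level higher.

A cell of physical length $B$ will hold $B^{1-o(1)}$ bits and withstand
$B^{1-o(1)}$ faults. In time $B^{2+o(1)}$ it will carry out $B^{1-o(1)}$ steps of
$G$. Taking $B$ slightly above $\log N$ gives the theorem.

\subsection{Difficulties}

\begin{description}
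\item[Several heads] Damage can look like a second simulated head. We let all such
heads run as independent \emph{threads}, and count how often they matter.
\item[Turning points] Damage can pile up just beyond a place where the head often
turns. Counters on the tape force the head to go further from time to time.
\item[False top levels] Damage can imitate the top machine of an earlier stage. We
limit the lifetime and the growth of such an imitation. This is the source of the
term $s^2$.
\item[Fast checking] There is no time to decode a colony whenever it is used. We
test a few parities at a time, and show that this suffices even while the errors
change.
\end{description}

\subsection{Parameters}

The index $k$ is usually omitted, and a star marks level $k+1$. Put
\begin{gather*}
 \Lambda=2^k,\quad Q=2^{k^2},\quad r=3^k,\quad \lambda=k^6,\quad p=k^5,\quad
 P=2^p,\quad \Theta=2^{k^4},\\
 Q'=Q/\Lambda,\quad d=Q/\Lambda^2,\quad f'=Q/\Lambda^4,\quad f=Q/\Lambda^6,\quad
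 g=Q/\Lambda^9 .
\end{gather*}
Start with $B=D=1$, $m=Q^2$ and $T=P$ at level $k_0$, and define
\[
 R=B^*=QB,\quad D^*=gD,\quad m^*=mQ'/2,\quad \ell=\lceil D/k^2\rceil,\quad
 T^*=P^2\,2^{\ell}\,T^2 .
\]
Thus $\log B=k^3/3+O(k^2)$ as $k\to\infty$. Both $D$ and $m$ equal
$B\cdot2^{O(k^2)}$, where the exponent may be negative. Also
$m\ge\max(Q^2,\ell)$ and $\sum_k(\log T_{k+1})/D_k<\infty$.

In Sections~\ref{sec:program}--\ref{sec:scale} the constants in $O(\cdot)$ do not
depend on $k$ or $k_0$, and $k_0$ is taken large.

\subsection{Structuring the noise}

Let $E_{k_0}=E$. Cut the increasing list of the points of $E_k$ into consecutive
groups of $g_k$. If a group fits into an interval of length $T_{k+1}$, put its
last point into $E_{k+1}$.

\begin{lemma}\label{lem:noise}
(a) An interval of length at most $T_{k+1}$ with $j$ points of $E_{k+1}$ has at
most $g_k(j+2)$ points of $E_k$.

(b) For each constant $\beta$, with probability $1-O(\eps)$,
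\begin{equation}\label{eq:sparse}
 |E_k\cap[1,\tau]|\le\tau/T_{k+1}^{\beta}\qquad\text{for all $k$ and $\tau$.}
\end{equation}
\end{lemma}
\begin{proof}
Part (a) is immediate. A point of $E_k$ is witnessed by $D_k$ faults, and distinct
points have disjoint witnesses. The number $w_k$ of possible witnesses of a given
point satisfies $w_{k+1}\le((T_{k+1}+1)w_k)^{g_k}$. Hence $w_k\le C^{D_k}$ for a
constant $C$, and $E_k$ is $(C\eps)^{D_k}$-bounded.

The probability of at least $i$ points in $[1,iT_{k+1}^\beta]$ is therefore at
most $(eT_{k+1}^\beta(C\eps)^{D_k})^i\le(C'\eps)^{iD_k}$. Sum over $i$ and $k$.
\end{proof}

\subsection{Trajectories}

A \emph{configuration} of level $k$ consists of a state, an integer called the
\emph{home}, and cells at integer positions, at most one in each interval
$[iB,(i+1)B)$. The \emph{rule} of level $k$ sees the state and the cells within
$20R$ of the home. It changes the state, rewrites at most one of these cells, and
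moves the home by at most $20R$. Its view is \emph{regular} if it is filled with
cells at consecutive distances in $[B,2B)$. The intervals $[iR,(i+1)R)$ are called
\emph{plots}.

A \emph{history} divides a time interval $(\sigma_k,\tau]$ into \emph{steps}, with
a configuration at each division point. We call $\tau$ the \emph{horizon}. Each
step has a \emph{range}, an interval containing its old and new home. Its duration
and the length of its range are at most $T$.

A step is either \emph{correct} or \emph{faulty}. A correct step \emph{wipes} some
plots in its range. A \emph{face} is a plot together with a \emph{period}: the
steps from one wipe of the plot to the next, both included. The first and last
periods are bounded by the ends of the history.

A step of the period is \emph{near} the face if its range comes within
$3\lambda R$ of the plot. A faulty step of the period \emph{touches} the face if
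its range comes within $R$. Let $\vis(\phi)$ be the number of correct steps near
the face $\phi$.

For a set $C$ of faulty steps, let $C^+$ be the set of faulty steps near the faces
touched by $C$, and let $C^{+j}$ be the $j$-th iterate. Put
\[
 X(C)=\sum_{\phi\text{ touched by }C}\lfloor\vis(\phi)/P\rfloor .
\]
Let $\load(C)$ be $X(C)$ plus the number of points of $E_k$ that lie in steps near
those faces.

\begin{definition}
A history is a \emph{trajectory} if it has the following properties.
\begin{enumerate}
\item[(H1)] A correct step has a regular view and follows the rule. Its range lies
within $\lambda R$ of its home. It wipes all plots within $20R$ of its home.
\item[(H2)] A faulty step has a \emph{weight} $\wt$, at least $1$ plus the number
of faces that it is the first to touch. It changes the tape in at most $\wt$
intervals $[iB,(i+1)B)$, all in its range. The new state is arbitrary.
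\item[(H3)] For every set $C$ of faulty steps,
\[
 \wt(C)\le\Lambda\load(C^{+r})+\wt(C^{+r})/\Lambda .
\]
\end{enumerate}
\end{definition}

Property (H3) says that faulty steps are paid for by nearby noise, or by very many
visits near a place that is never wiped.

\section{Simulation structure}\label{sec:program}

This section describes the program. We may assume that $G$ has a binary tape, with
zeros for blanks.

\subsection{Machines and rounds}

The cells of $M_k$ lie at consecutive distances in $[B,2B)$. A state or tape symbol
consists of a \emph{control word} of at most $k^6$ bits and a constant number of
$m$-bit \emph{registers}. Two registers $V,W$ of the state are distinguished.

A single transition is called a \emph{beat}. It reads the control words and the
distance from the previously scanned cell. It then performs one of the following
operations, rewrites the control words, and moves left or right.
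\begin{enumerate}
\item[(O1)] Replace each register by the bitwise sum of some of the registers.
\item[(O2)] Shift the string $VW$ by at most $Q$ places.
\item[(O3)] Run a fixed one-tape machine $U$ on $VW$, from a given state and
position, for a given number of at most $m$ steps. Stop early if $U$ halts or
leaves the string. Return its state and position.
\end{enumerate}
The machine $U$ contains $G$, and routines to read or write a bit, test for zero
and decrement a counter.

A cell has scratch fields, two \emph{post} fields, and the following
\emph{lasting} fields:
\begin{itemize}
\item \fld{Side}, which is left or right and is never changed by the program;
\item \fld{Kind}, which is fresh, used or top; the program never makes a cell
fresh;
\item \fld{Addr}, which is undefined or lies in $[0,R)$;
\item two bits \fld{Ver} and \fld{Prep}, and two \emph{banks}, each with one bit
and three registers;
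\item fields for the top program.
\end{itemize}
A \emph{blank} cell is fresh, has undefined \fld{Addr} and no posts, and is zero
elsewhere except for \fld{Side}. The lasting part of the state contains the mode
(simulation or top), \fld{Out}, a bit \fld{Careful}, and the variables of the top
program. The rule sees only lasting fields.

The machine works in \emph{rounds}, keeping exact track of its offset from the
home. A round has four parts.
\begin{enumerate}
\item Go to the home and make the run described in Section~\ref{sec:feather}, once
to the right and once to the left. The interval between the two turning points is
the \emph{footprint}.
\item Sweep the footprint $r$ times from end to end.
\item Evaluate the rule, using freshly initialized scratch within $21R$ of the
home.
\item In the last beat, write the lasting fields of the chosen cell, set
\fld{Out}, and record the offset of the new home.
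\end{enumerate}
No other beat writes a lasting field of a cell or changes \fld{Out}. Counters end
the round if it reaches $\Theta$ beats or if the offset exceeds $\lambda R/10$. So
a round started in \emph{any} state has at most $\Theta$ beats and stays in an
interval of length $\lambda R/4$. Every round leaves the machine ready to start a
new one.

\subsection{Feathering}\label{sec:feather}

We describe the run to the right. The run to the left is its mirror image and uses
the other post field. A post carries a counter modulo $P$.

While running right from the home $h$, erase every post at distance less than $R$
from the last post kept in this run. Let $u$ be the first post kept in
$[h+100R,h+103R]$. If there is none, let $u$ be the first cell beyond $h+101R$,
and plant a post there with counter $0$ on the way back.

Increment the counter of $u$. Let $\nu$ be the number of trailing zeros of the
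result, with $\nu=p$ for zero. Turn at the first cell beyond $u+20(\nu+1)R$.

\subsection{Colonies}

\paragraph{Records.}
A cell of $M^*$ is represented by a \emph{record}. It contains the symbol, the
state in which $M^*$ last left the cell, the direction \fld{Last} in which it
left, and one bit for each of the cell's two boundaries. A boundary between
neighboring records points right if its two bits differ, and left otherwise.

A record with both boundaries pointing inward is a \emph{sink}. A sink
\emph{fires} as follows. It reads the state stored in its neighbor on the side
\fld{Last}, called its \emph{partner}. It performs one beat of $M^*$ and stores
the resulting symbol, state and direction. It then flips its boundary bit in that
direction.

In a blank record of side left, \fld{Last} is right and the boundary bits are
$(0,1)$. In one of side right, \fld{Last} is left and the bits are $(0,0)$. So
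blank tape points inward. A record has at most $k^7$ control bits and a constant
number $J$ of registers.

\paragraph{The code.}
Cut a register of $M^*$ into $Q'/2$ chunks $\mu_u$ of $m$ bits, viewed as
polynomials in $\mathbb F_2[z]$. They form the \emph{message} $\mu$. Its
\emph{parities} are
\[
 \mu(z^i)=\sum_u\mu_u z^{iu},\qquad 0\le i<Q',
\]
and each has degree less than $2m$. Entry $i$ of the \emph{codeword} of $\mu$
consists of parity $i$ and, for even $i$, of chunk $i/2$.

Distinct codewords differ in more than $Q'/2$ entries. The \emph{target} of a word
is the codeword within distance $Q'/5$ if there is one, and the zero codeword
otherwise.

\paragraph{Layout.}
The colony starting at an integer $y$ occupies $[y,y+R)$. It is divided into $Q/2$
\emph{slots} of length $2B$, and the first cell in a slot is its \emph{holder}. A
cell at $x$ \emph{claims} $y$ if $\fld{Addr}=x-y$. The colony is \emph{present} if
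more than half of its slots have a holder claiming it. Its \emph{version} is the
majority of the holders' \fld{Ver} bits, and selects the \emph{active} bank.

The slots are grouped into $\Lambda/2$ \emph{passes} of $Q'$ slots. The last $J$
passes form the \emph{store}. Each of them holds the word of one register, one
entry per slot, with $V$ and $W$ adjacent. The control bits of the record are
repeated periodically along the store, and are read by majority.

A colony is \emph{perfect} if all its holders claim it, have the same \fld{Ver},
and agree with these majorities in the active bank. Its register words may still
contain errors.

\subsection{Repair and simulation}

Whenever the rule makes a cell claim a colony, it also resets the cell's
\fld{Ver}, \fld{Prep} and banks. They get the values of that slot in a blank
colony of the cell's own \fld{Side}, with $\fld{Ver}=\fld{Prep}=0$.

The \emph{goal} of a colony is the common \fld{Prep} value of its holders if they
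all agree, and its version otherwise. In simulation mode the rule performs the
first applicable action below, on the leftmost eligible cell. Distances are
measured from the home, and a colony is located at its start.
\begin{enumerate}
\item[(R1)] If two present colonies within $15R$ overlap, cancel one holder's
claim for the right-hand one.
\item[(R2)] If a present colony within $12R$ has a holder that does not claim it,
correct this. Failing that, set a deviating \fld{Ver} bit to the goal. Failing
that, set a deviating active control bit to the majority.
\item[(R3)] If a colony starting within $8R$ would be disjoint from all present
ones, take the leftmost such colony and make one more holder claim it.
\item[(R4)] If a cell within $9R$ is not of kind used, make it so. If such a cell
claims a colony that is not present, cancel the claim.
\item[(R5)] If a colony within $5R$ is not a sink and has a holder with
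$\fld{Prep}\ne\fld{Ver}$, set $\fld{Prep}\gets\fld{Ver}$ there.
\item[(R6)] Otherwise the step is an \emph{inspection}, described next.
\end{enumerate}

Let $b$ be the last colony starting at or before the home. If $b$ is not a sink,
the inspection \emph{slides}: it moves the home to the start of a neighbor of $b$,
across a boundary that points away from $b$.

If $b$ is a sink, copy \fld{Out} from the state stored in its partner. Take the
first slot of $b$ with $\fld{Prep}=\fld{Ver}$, and let $i$ be its number within
its pass. In each of the $2J$ active words of $b$ and its partner, test the
parities with indices $i$ and $i+2^j \bmod Q'$, for $0\le j<\log Q'$, against the
stored chunks. There are two cases.
\begin{itemize}
\item If all tests succeed and \fld{Careful} is off, perform a \emph{stage}: flip
\fld{Prep} in this slot. If the slot is in the store, also write into its inactive
bank its share of the result of firing $b$. This share is computed from the stored
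chunks, without correcting them.
\item Otherwise the step is \emph{slow}. If all $2J$ words are codewords, turn
\fld{Careful} off. If not, turn it on and \emph{fix} one entry of one word to
agree with that word's target.
\end{itemize}
Once all stages are done, (R2) switches the version.

\begin{lemma}\label{lem:converge}
At an inspection, the present colonies within $7R$ are perfect and their starts are
at consecutive distances in $[R,2R)$. All cells within $9R$ are used and claim
only present colonies.

Any sequence of correct steps in simulation mode reaches, within $O(Q)$ steps, a
slide or an inspection that finds a new version at the home.
\end{lemma}
\begin{proof}
The first part holds because (R1)--(R4) do not apply.

For the second part, the view has room for only $O(1)$ present colonies. Action
(R1) removes claims. Action (R2) makes no new colony present. Action (R3) works on
one colony until it is present, and (R2) then completes it. Neither creates an
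overlap. Actions (R4) and (R5) do not re-enable earlier actions. So $O(Q)$ steps
lead to an inspection.

At a sink there follow at most $Q/2$ stages and $O(Q')$ slow steps, since the
target of a word changes at most once. Then $O(Q)$ repairs switch the version.
\end{proof}

\subsection{The top level}\label{sec:top}

In top mode the home is the position of a cell. If this cell is not of kind top,
or if an $\ell$-bit clock has run down, the rule switches to simulation mode.
Otherwise it decrements the clock and performs one step of the top program.
Simulation mode never switches back. A maximal sequence of correct steps in top
mode is an \emph{episode}.

The top program moves cell by cell. It counts the cells off into \emph{blocks} of
$10\lambda Q$. It has four components.
\begin{description}
\item[Work] A work step spends at most $Q^{O(1)}$ steps in one block and then
moves to an adjacent block. The tape of $G$ is kept in one register per block. An
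\emph{iteration} loads the two registers around the head of $G$ and runs $G$ for
$m/2$ steps, using $O(1)$ work steps. When $G$ answers, \fld{Out} is set and the
iterations continue idly.

After $\lceil2^{\ell/10}\rceil$ iterations the program \emph{lifts}. It writes
into the \fld{Addr} fields and banks the encoding of an initial configuration of
$M^*$, defined below. That configuration carries the current configuration of $G$
and the value of \fld{Out}. By ordinary copying, lifting $w$ blocks takes
$w^2 2^{O(k^3)}$ steps.

\item[Feathering] As in~\cite{CG}, each block has a mark. The head may reverse its
direction of travel only in an unmarked block, which it then marks. Passing
through a block clears its mark.

If the work program wants to reverse in a marked block, the head goes on to the
first unmarked block, reverses there, and returns. Each mark is cleared only once,
so the amortized cost is constant. Going $j$ blocks beyond the work area takes at
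least $2^j-1$ reversals.

\item[Growth] Before stepping off the cells of kind top, the head makes a
\emph{tour}. It walks to the other end of these cells and turns the adjacent cell
into kind top. It then walks back and does the same at the first end. Each such
conversion is an \emph{extension}. The converted cell must be fresh, with side left
at the left end and side right at the right end. Otherwise the episode ends.

\item[Closing] After lifting, mark the position of the new sink and go to the left
end. Sweep right, making cells used up to the mark. Continue to the right end, and
sweep left making the remaining cells used. End the episode at the mark.
\end{description}

An \emph{initial configuration} of level $k$ has at least $Q^2$ cells of kind top,
at spacing $B$, on an interval containing position $0$. They hold a configuration
of $G$, and all other cells are blank. The machine is in top mode with a full
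clock, at the start of a round. Cells left of $0$ have side left, and the others
have side right.

It is \emph{encoded} one level down by adjacent perfect colonies with exact
codewords and $\fld{Ver}=\fld{Prep}=0$. There is one sink, at the head, and every
other record has \fld{Last} and both boundaries pointing toward it. The lower
machine is in simulation mode with its home at the sink. Its cells in these
colonies are used. Its other cells claim nothing, and none is of kind top. All
sides follow the same convention.

\begin{lemma}\label{lem:top}
An episode, started in any configuration, has the following properties.
\begin{enumerate}
\item[(a)] It has at most $2^\ell+1$ steps. Apart from extensions, it writes only
to cells of kind top.
\item[(b)] In any consecutive part of it, the numbers of extensions of the two
sides differ by at most $2$.
\item[(c)] During any time in which its home avoids a given plot, it makes at most
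$Q^{O(1)}$ steps with home within $5\lambda R$ of that plot.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) hold by construction. For (c), the head cannot reverse twice in
a block without passing through it. So it enters the blocks next to the plot only
$O(1)$ times. A tour visits every cell of kind top and advances both ends. So only
$O(\lambda Q)$ tours can come near the plot without reaching it. Closing consists
of three sweeps.
\end{proof}

\subsection{Self-simulation}

The control transition of $M_k$ is computed from $k$ by one fixed program, in time
$k^{O(1)}$. By the recursion theorem this program may use its own text. To compute
a stage, $M_k$ writes that text and $k+1$ on scratch and interprets it for at most
$Q$ beats. This is ample, and there is no regress, because a beat performs only
one step of the interpreter.

\begin{lemma}\label{lem:fast}
A round that is not slow takes $Q\,2^{O(k)}$ beats. A slow round takes
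$2^{O(k^3)}$ beats.
\end{lemma}
\begin{proof}
The present colonies are found in $O(1)$ scans by the frequent-elements algorithm
of~\cite{MG}. All majorities take $k^{O(1)}$ scans. A parity takes $O(Q')$ beats,
by Horner's rule and (O2).

It remains to compute one entry of the result of an operation of $M^*$. For (O1),
use the linearity of the code. For (O2) and (O3), copy the chunks of $VW$ to
scratch in place. A shift by at most $Q^*$ takes $O(Q^*/Q)=O(4^k)$ scans.

To run $U$, repeatedly load two adjacent chunks that leave its head at least $m/2$
places from each interior end, and run it for up to $m/2$ steps. This takes
$O(Q')$ beats in all.

For a slow round, view the parities as a Reed--Solomon word over
$\mathbb F_2[z]/(z^{2\cdot3^j}+z^{3^j}+1)$. This is a field~\cite{vL}, and we
choose its degree between $2m$ and $6m$. The Berlekamp--Massey algorithm finds the
target in polynomial time, storing $O(Q')$ field elements. These fit into the
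scratch registers.
\end{proof}

\section{Decoding}\label{sec:decode}

In this section and the next we are given a trajectory of level $k$, whose steps we
call \emph{moves}. We assume that at some time $\sigma^*$ it encodes an initial
configuration of $M^*$. Any earlier moves form one episode and contain no point of
$E_k$.

A fresh cell is \emph{original} if it has not been changed since $\sigma_k$. An
episode after $\sigma^*$ is a \emph{runaway} if it extends onto original cells of
both sides. We assume that no runaway is completed before the last move.

A \emph{harmful write} is an extension, or a change made by a faulty move to one
interval $[iB,(i+1)B)$. An inspection leaves no cell of kind top within $9R$. So
until the next inspection there, episodes can alter only cells hit by harmful
writes. Each harmful write therefore accounts for $O(1)$ damaged slots.

\subsection{Records and corruptions}

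An inspection \emph{inspects} the plots that come within $4R$ of its home. A plot
contains the start of at most one colony at that time. We keep for each plot a
record, with its position and version, or the mark ``empty''. These form the tape
of level $k+1$.

An inspection \emph{updates} a plot in three cases:
\begin{itemize}
\item it finds the plot empty;
\item it finds a position, version or control bits different from the record;
\item it is the first inspection of a plot outside the initial encoding.
\end{itemize}
The record is then replaced by what is found, the registers being the messages of
the targets. An update is \emph{wild} if at least $d$ harmful writes have occurred
within $10R$ of the plot since its previous update, or since $\sigma^*$. It is
\emph{tame} if neither it nor the previous update is wild.

Plots outside the initial encoding start with blank records of the appropriate
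side. If the first update is not wild, we take the initial position, or emptiness,
to be what that update finds. Otherwise we use the left end of the plot. This use
of the future only names the cells that will later be built.

An update that changes a record is a \emph{firing} if the record was a sink, its
two neighbors were at distances in $[R,2R)$, and the new record is the prescribed
one. Any other change is a \emph{corruption}. Within one inspection, we list
firings before corruptions.

\begin{lemma}[Stability]\label{lem:stable}
An update that is not wild either leaves the record unchanged, or finds the same
colony with a new version. In the second case, all \fld{Prep} bits equalled the new
version at some moment since the previous inspection of the plot. No two adjacent
plots are initially empty.
\end{lemma}
\begin{proof}
Consider a colony within $7R$ of an inspection, or in the initial encoding. It is
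perfect, and no colony overlapping it has any claims. While it is present, the rule
adds no claims for an absent colony overlapping it. So with fewer than $d$ harmful
writes nearby, no such colony becomes present, (R1) does not attack it, and it
stays present.

Its active control bits keep their majorities, each having at least $Q'/k^7\gg d$
copies. Its version can change only through the goal in (R2). An empty plot stays
empty, because any colony starting in it would overlap one of the two adjacent
colonies.

At a first update that is not wild, every holder was reset to blank values when it
began to claim the colony. No stage has been done there, and only $O(d)$ slots were
damaged. So the colony is blank, of the right side.

Finally, an inspection that finds a plot empty sees colonies in both adjacent
plots. They persist until the first updates of those plots, unless these are wild.
\end{proof}

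\subsection{Checking a changing word}

We use the following theorem of Hart and Sharir~\cite{HS}: a sequence on $h$
symbols with no two equal adjacent terms and no subsequence $ababa$ has length
$O(h\alpha(h))$, where $\alpha$ is the inverse Ackermann function. In particular,
the upper envelope of $h$ line segments has $O(h\log h)$ pieces.

\begin{lemma}[One pass]\label{lem:pass}
Suppose that all but at most $h$ stages of a pass are executed, in increasing
order, and that meanwhile a tested word changes in an entry at most $h$ times. Then
there is a message $\mu$ seen in this word by all but $O(k^4h)$ stages. At the end
of the pass the word is within $O(k^4h)$ entries of the codeword of $\mu$.
\end{lemma}
\begin{proof}
We may assume $h\le Q'$. Let $\mu^{(i)}$ be the message seen by stage $i$. For an
exceptional stage, use that of the nearest executed one.

Fix $j$ and put $\delta^{(i)}=\mu^{(i)}-\mu^{(i-2^j)}$, with indices modulo $Q'$.
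Stages $i$ and $i-2^j$ both test parity $i$. Hence $\delta^{(i)}(z^i)=0$ for all
but $O(h)$ values of $i$.

As functions of $i$, the chunks $\delta^{(i)}_u$ are piecewise constant, with
$O(h)$ nonzero pieces altogether. For each such piece draw the segment
\[
 i\longmapsto\deg\delta^{(i)}_u+iu
\]
over its interval, extended by $1/3$ at both ends.

If $\delta^{(i)}\ne0$ but $\delta^{(i)}(z^i)=0$, then the largest degree in this
sum occurs twice. So two segments of different slopes cross on the upper envelope
at $i$. It follows that $\delta^{(i)}=0$ for all but $O(k^2h)$ values of $i$.

Every cyclic shift is a sum of at most $k^2$ powers of two. So for each shift $t$,
we have $\mu^{(i)}=\mu^{(i+t)}$ for all but $O(k^4h)$ values of $i$. Averaging
gives a message $\mu$ seen by all but $O(k^4h)$ stages. Each stage that sees $\mu$
confirms its own parity, and only $h$ changes occur. This gives the last claim.
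\end{proof}

\begin{lemma}[Firing]\label{lem:firing}
At a tame change of version, the old record is a sink. The new record is the result
of firing it with the recorded control bits and \emph{some} register contents for
it and its partner. The new words are within $Q'/20$ of codewords.

Suppose in addition that the latest earlier updates of the colony and of its
partner, if any, were tame. Suppose also that fewer than $d$ harmful writes have
occurred within $10R$ of the partner since its latest update. Then the change is a
firing.
\end{lemma}
\begin{proof}
Let $b$ be the colony, $t$ the time of this update and $t_0$ that of the previous
one, or $\sigma^*$. By Lemma~\ref{lem:stable}, all but $O(d)$ slots have
$\fld{Prep}=\fld{Ver}$ at $t_0$. So stages must have been done at $b$. Let $t_1$
be the first inspection from $t_0$ on that has $b$ as its home sink.

At $t_1$ the neighbors of $b$ are not sinks, so (R5) has cleared their \fld{Prep}
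bits. They get no stage before $t$. Indeed, such a stage would inspect $b$, whose
boundary still points inward. By the proof of Lemma~\ref{lem:stable}, their
versions and control bits stay fixed. Hence $b$ remains a sink and (R5) undoes none
of its stages. Apart from $O(d)$ damaged slots, the stages are executed once each,
in order.

Each input word undergoes $O(Q')$ changes in this time. To see this, call a word
decodable if it is within $Q'/5$ of a codeword. Only damage can end a decodable
period, and each new such period starts next to the threshold. So there are
$O(Q'+d)$ fixes in decodable periods. Every other fix removes a nonzero entry.

There are $\Lambda/2$ passes and $d=Q'/\Lambda$. So in some pass before the store,
Lemma~\ref{lem:pass} applies to all $2J$ words with $h=O(Q'/\Lambda)$. Afterwards
each word is within $O(k^4Q'/\Lambda)$ of a codeword, and all fixes move toward it.
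There are thus only $O(k^4Q'/\Lambda)$ later changes.

Apply Lemma~\ref{lem:pass} to the passes of the store. All but $O(k^8Q'/\Lambda)$
of their stages see the messages of these codewords. So the new bank is correct for
these messages outside that many slots. This is far less than $Q'/k^7$, which
proves the first part.

Under the additional assumptions, the input words stay within $Q'/10$ of the
codewords of the recorded registers. The messages are then the recorded ones.
\end{proof}

\begin{lemma}[Corruptions]\label{lem:corrupt}
Each corruption can be assigned $d$ earlier harmful writes within $20R$ of it, so
that each write is assigned $O(1)$ times. Between such a write and its corruption,
some plot within $5R$ of the corruption is updated at most five times.
\end{lemma}
\begin{proof}
The harmful writes of different wild updates of one plot are disjoint. Consider a
corruption of $b$. If this update or the preceding one is not tame, one of the last
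three updates of $b$ is wild. Use its writes.

Otherwise, Lemma~\ref{lem:firing} gives $d$ harmful writes near the partner. They
occur in the current interval between the partner's updates, or in one of the two
preceding intervals. Use these writes the first time that $b$ reads the partner in
the current interval.

By the first part of Lemma~\ref{lem:firing}, after reading the partner, $b$ can
read it again only after an update of the partner or a wild update of $b$. In the
latter case use the writes of that wild update.
\end{proof}

\section{Scale-up}\label{sec:scale}

We now construct a trajectory of level $k+1$. Its plots are called
\emph{regions}. The words step, round and face refer to level $k+1$, and the faces
of level $k$ are called \emph{small}. ``The home'' still means the home of level
$k$.

Put $H=QR$, so that $R^*=2\cdot4^kH$. Let $\bar I$ be the region $I$ extended by
$5R^*$ on both sides. A \emph{jump} is a faulty move, or a move in top mode that
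does not end its episode by switching modes.

\subsection{Threads}

A record is a \emph{source} if both its boundaries point away from it. A run of two
or more empty plots also counts as a source. A \emph{defect} is a source, or a
record with exactly one outward boundary that is not on the side \fld{Last}.
Initially there are no defects. Firings create none at new places, so every defect
lies within $3R$ of an earlier corruption.

When a sink fires toward a neighbor that is not a defect, that neighbor becomes a
sink and will read the state just written. Firings thus link into \emph{threads}.
Each thread is a fault-free run of $M^*$, divided into rounds.

The \emph{span} of a round in progress consists of the cells it has fired and its
current sink. All boundaries in it point toward that sink. Consequently a span
contains no defect, and no other thread can fire in it. Any two sinks have a source
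between them.

We end a thread when it fires toward a defect, or when a corruption occurs within
$3R$ of its span. Every sink that does not continue a thread starts a new one. A
\emph{mishap} is a corruption, the end of a thread, or the end of the first round
of a thread started after $\sigma^*$. It is located at the home at that time. A
defect can be fired toward at most twice, so each corruption is responsible for
$O(1)$ mishaps.

A round is \emph{intact} if it is executed in full, from a proper start, by one
thread. Any other round that ends does so with a mishap. A round \emph{meets} a
region $I$ if its span meets $\bar I$. An intact round \emph{covers} $I$ if its
footprint contains $\bar I$. Each sweep of a covering round inspects, wipes and
updates every plot in $\bar I$.

\begin{lemma}[Feathering]\label{lem:feather}
Take a time interval in which no round covering $I$ ends. Suppose that it contains
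$j$ mishaps within $2\lambda^*R^*$ of $I$, and the ends of $v$ intact rounds with
homes within $\lambda^*R^*$ of $I$. Then $O(p^*(1+j+v/P^*))$ of these intact rounds
meet $I$.
\end{lemma}
\begin{proof}
Such a round turns in $\bar I$. Consider those whose run to the right turns there.
Their posts lie in $O(p^*)$ half-open intervals of length $R^*$. Fix one interval,
and take two consecutive rounds of this kind that use posts in it. Assume that none
of the $j$ mishaps occurs between their ends.

After the first round, its post $u$ has no other post at distance less than $R^*$.
Until the second round arrives, only intact rounds act near $u$, since any round
acting there must end before the second one can pass. Intact rounds neither erase
such a post nor plant one that close to it. So the second round also uses $u$.

The length of $\bar I$ is $11R^*$, so both rounds have the same $\nu$. If
$\nu<p^*$, some round between them had a larger $\nu$ at $u$ and so covered $I$.
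This is excluded. Hence $\nu=p^*$, and $P^*$ rounds used $u$ in the meantime.
\end{proof}

\subsection{Steps}

Put $Y=P\,2^\ell\,T$. The \emph{burden} of a sequence of moves is
\[
 \frac{\text{weight of its faulty moves}}{f}
 +\frac{\text{number of extensions}}{f'}
 +\frac{\text{number of slides}}{Y}.
\]
A step ends with the first move at which a round ends, a mishap occurs, its burden
reaches $1$, or the horizon is reached. It is \emph{correct} if all of the
following hold.
\begin{enumerate}
\item[(C1)] It has no mishap and its burden is less than $1$.
\item[(C2)] Its firings are exactly those of one intact round. The preceding round
of that thread ended the preceding step, if there is one.
\item[(C3)] The range of each of its moves lies within $2H$ of the current sink of
that round.
\end{enumerate}
These definitions do not depend on later moves.

A correct step wipes the regions its round covers. Its range is the footprint
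extended by $3H$. Its initial and final states and homes are those of the round.
Between two faulty steps, use any state and the home of level $k$.

The range of a faulty step is the union of the ranges of its moves, extended by
$\lambda^*R^*$. Its weight is
\[
 20+(\text{number of faces it is the first to touch})
 +(\text{weight of its faulty moves})/f .
\]
Lasting fields change only through corruptions and ends of rounds, hence only in
the last move of a step. So (H1) and (H2) hold.

\begin{lemma}[Size of a step]\label{lem:size}
The duration of a step and the length of its range are at most $T^*$. A step
contains $2^{O(k^4)}$ correct moves near any one small face. The same bound holds
for the sum over all small faces whose plots it does not wipe.
\end{lemma}
\begin{proof}
The faulty moves cut the step into at most $f+1$ stretches. Each consists of an
episode followed by moves in simulation mode, either part possibly empty. By
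Lemmas~\ref{lem:converge} and~\ref{lem:top}, the step has
$O(Q)(Y+f)+(f+1)(2^\ell+1)$ moves. This gives the first claim.

Within a stretch, two slides across the same boundary are separated by a firing
next to that boundary. No round ends inside the step, so there are $O(\Theta^*)$
such firings. This bounds the moves near a plot in simulation mode.
Lemma~\ref{lem:top}(c) does so in top mode.

Finally, a stretch wipes every plot that its home visits. So it comes near only
$O(\lambda)$ plots that it does not wipe.
\end{proof}

A correct step is \emph{close} to a face if it belongs to its period and its round
meets its region. For a set $C$ of faulty steps, let $\cN(C)$ consist of $C^+$ and
the correct steps close to faces touched by $C$.

\begin{lemma}\label{lem:close}
$|\cN(C)|\le k^{O(1)}(\wt(C^+)+X(C))$.
\end{lemma}
\begin{proof}
At most $\wt(C^+)$ faces are touched by $C$, because the first step to touch each
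lies in $C^+$. Split the period of each at the ends of covering rounds, and apply
Lemma~\ref{lem:feather} to the pieces.

The relevant mishaps, and the relevant rounds ending in faulty steps, belong to
steps of $C^+$. There are $O(1)$ of them per step, and each is relevant to
$O(\lambda^*)$ faces. The other relevant rounds are counted by $\vis$.
\end{proof}

\begin{lemma}[Confinement]\label{lem:confine}
Let $C_0$ be the set of faulty moves in the steps of $C$, and let $j\le2r$. Every
move after $\sigma^*$ that is near a small face touched by $C_0^{+j}$ lies in a
step of $\cN(C^{+j})$.
\end{lemma}
\begin{proof}
Such a move is reached from $C_0$ by at most $j+1$ links. Each link leads from a
faulty move to a move near a small face that it touches.

Start a chain in a faulty step $u$. Its first small face lies in a region $I$ whose
current face $\phi$ is touched by $u$. Follow the chain while it stays in correct
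steps. By (C3), each link advances at most $5H$. So the chain stays within
$5H(2r+1)\le R^*$ of $I$.

It also stays in the period of $\phi$. Indeed, the steps bounding this period sweep
$\bar I$ at least $r^*=3r$ times. The period of a small face there contains no whole
sweep, so a link advances by at most one sweep.

Thus the correct steps visited are close to $\phi$. The next faulty step visited is
near $\phi$, and so lies in $\{u\}^+$. Restart the argument from it.
\end{proof}

\subsection{Scars}

A plot is \emph{jumped} by a faulty move whose range meets it, and by a jump in top
mode whose home lies in it.

A \emph{spell} of a region $I$ starts at $\sigma^*$, or when a round covering $I$
finishes its first sweep. It lasts until the end of the next covering round, or
until the horizon. Each spell lies in the period of one face.

A spell becomes \emph{heavy} once a corruption has occurred in $I$ during it, or
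once $Q/4$ different plots of $I$ have been jumped during it. The region is
\emph{scarred} at a given time if its oldest spell still running has become heavy.

\begin{lemma}[Orientation]\label{lem:orient}
Suppose that no region within $3H$ of a point $x$ is scarred.
\begin{enumerate}
\item[(a)] If $x$ is the home, there is a sink within $H$ of it.
\item[(b)] If $x$ is a sink, the home is within $H$ of it, and there is no defect
or other sink within $2H$ of it.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t_0$ be the latest start of the oldest running spells of these regions. A
footprint contains no defect, and there has been no corruption in these regions
during those spells. So there has been no defect within $2H$ of $x$ since $t_0$.

Let $K$ be an interval of length $H$ with endpoint $x$ that contains no sink. All
its boundaries point the same way, say left. We claim that the home is not at or
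beyond the right end of $K$.

Unless $t_0=\sigma^*$, a covering round swept $K$ again after $t_0$. So either a
sink left $K$ for the last time after $t_0$, necessarily through the left end, or
$K$ has pointed left since $\sigma^*$. In both cases the home was at that time no
more than $10R$ to the right of the left end.

Since then, slides inside $K$ have carried the home only leftward. So it could reach
the right end only if all but $O(1)$ plots of $K$ were jumped. As $K$ meets at most
two regions, one of them would be scarred. This proves the claim.

Both statements follow by applying the claim on the two sides of $x$.
\end{proof}

\subsection{Counting the faulty steps}

\begin{lemma}[Scale-up]\label{lem:scale}
Suppose that the last step ends for a reason other than the horizon, or that the
horizon has been added to every $E_j$. Then the history of level $k+1$ is a
trajectory.
\end{lemma}
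\begin{proof}
It remains to prove (H3). Write $A\lesssim A'$ for $A\le k^{O(1)}A'$. Fix $C$ and
put
\[
 C'=C^{+(2r+10)},\qquad S=\wt(C')+X(C'),\qquad Z=\load(C')+S/\Lambda^2 .
\]
Since $2r+10\le r^*$ and $k^{O(1)}\ll\Lambda$, it suffices to show that
$\wt(C)\lesssim Z$.

Let $\cN=\cN(C^{+(2r+5)})$. By Lemma~\ref{lem:close}, $|\cN|\lesssim S$. By the
definitions of burden and weight, the faulty moves in $\cN$ have total weight
$\lesssim fS$. Likewise, $\cN$ contains $\lesssim f'S$ harmful writes.

\medskip\noindent\emph{1. There are $\lesssim Z$ mishaps in $C^+$.}
A region cannot be wiped while it contains a defect or meets the span of another
round. So the corruption responsible for a mishap in $C^+$ lies in $C^{+3}$. One
link leads to the start of the thread, and another to the origin of the defect.

A wiping step updates every nearby plot more than five times. So the harmful writes
assigned by Lemma~\ref{lem:corrupt} lie in $\cN$. The number of these corruptions
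is therefore $\lesssim f'S/d=S/\Lambda^2$.

\medskip\noindent\emph{2. The total burden of $C^+$ is $\lesssim Z$.}
We treat its three terms in turn.

\emph{Faulty moves.} Let $C_0$ be the set of faulty moves in $C^+$, and put
$C_1=C_0^{+2r}$. Applying (H3) twice on level $k$ gives
\[
 \wt(C_0)\le2\Lambda\load(C_1)+\wt(C_1)/\Lambda^2 .
\]
By Lemma~\ref{lem:confine}, all moves after $\sigma^*$ that enter this bound lie in
$\cN$. Hence $\wt(C_1)\lesssim fS$. By Lemma~\ref{lem:noise}, these moves contain
$\lesssim g(\load(C')+S)$ points of $E_k$.

Consider a small face with $\vis\ge P$. Its first and last steps, and the episode
before $\sigma^*$, contribute only $2^{O(k^4)}\ll P$ to $\vis$. The other steps do
not wipe its plot. So Lemma~\ref{lem:size} gives $X(C_1)\le|\cN|$. Since
$f=g\Lambda^3$, we conclude that $\wt(C_0)/f\lesssim Z$.

\emph{Extensions.} Consider the part of an episode lying in one step. There is no
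runaway, except possibly in the last move. So on one of the two sides, none of the
cells it converts is original, with at most that one exception.

Each such cell was made fresh by a faulty move since the last inspection there,
hence in $\cN$. It is converted only once. By Lemma~\ref{lem:top}(b), the steps of
$C^+$ contain $\lesssim fS=f'S/\Lambda^2$ extensions.

\emph{Slides.} Any three slides starting in the same plot are separated by a jump,
or a change of a record, within $5R$ of that plot. We count these events in the
faces touched by $C^+$.

The jumps lie in $\cN$. Those of one step meet $O(f(T+2^\ell))$ plots, counted with
multiplicity. The firings belong to rounds that end in $\cN$ or are unfinished at
the horizon. There are $O(Q^*)$ unfinished rounds per face, since their spans are
disjoint. Each round has at most $\Theta^*$ firings, and each step has $O(1)$
corruptions.

So there are at most $2^{O(k^4)}2^\ell TS\le YS/\Lambda^2$ slides.

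\medskip\noindent\emph{3. The faces touched by $C$ contain $\lesssim Z$ heavy
spells.}
A corruption lies in at most two spells, so part 1 counts the spells made heavy by
corruptions.

Every jumped plot has a \emph{witness}. This is either a small face touched by a
faulty move, or a cell of kind top. A witness is created by the first move touching
that small face, or by a harmful write. Every sweep destroys it. So it serves at
most two spells, and it was created in $\cN$.

There are $\lesssim f'S$ witnesses, by (H2) and the bound on harmful writes. Each of
the remaining heavy spells needs $Q/4$ of them, and $f'/Q=\Lambda^{-4}$.

\medskip\noindent\emph{4. Troubled rounds.}
Call a round \emph{troubled} for one of these heavy spells if it meets its region
and ends during it. We claim that there are $\lesssim Z$ pairs consisting of such a
spell and a round troubled for it.

Each spell contains the ends of at most two covering rounds. Rounds that are not
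intact end with mishaps. For the other rounds, sum Lemma~\ref{lem:feather} over the
spells. Each mishap or round is relevant to $O(\lambda^*)$ spells. The terms
$v/P^*$ add up to at most
\[
 O\bigl(X(C)+\text{number of heavy spells}+\lambda^*|C^+|/P^*\bigr).
\]
Parts 1 and 3 now give the claim.

\medskip\noindent\emph{5. We have $|C|\lesssim Z$.}
A step cut off by the horizon is paid for by the added point of $E_{k+1}$. Parts 1
and 2 count the steps of $C$ that violate (C1) or follow a step violating (C1).

Any other step $u\in C$ ends with an intact round $\rho$. Its predecessor, if any,
also ends with an intact round. Suppose that throughout $u$ no region within $5H$ of
the sink of $\rho$'s thread is scarred.

By Lemma~\ref{lem:orient}(b), the home stays within $H$ of this sink, and no other
sink is within $2H$. Firings occur within $5R$ of the home. So the firings of $u$,
and those in the last move of its predecessor, belong to this thread. This gives
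(C2). A move with a range longer than $H$ would scar a region within $2H$ of the
home, so (C3) holds too.

Then $u$ would be correct. Hence $\rho$ is troubled, and part 4 applies.

\medskip\noindent\emph{6. The steps of $C$ are the first to touch $\lesssim Z$
faces.}
For a step $u\in C$, discard the $O(\lambda^*)$ faces within $3\lambda^*R^*$ of its
initial home or of an end of its range. The region $I'$ of any other face contains a
point $x$ in the range of one of its moves.

If this range is longer than $H$, a region within $2H$ of $x$ becomes scarred.
Otherwise $x$ is within $H$ of the home. By Lemma~\ref{lem:orient}(a), either a
region within $4H$ of $x$ is scarred, or a sink is within $2H$ of $x$.

In the last case, the round of that sink has been current since the start of $u$.
At that time its sink was more than $H$ from the home, since we did not discard
$I'$. By Lemma~\ref{lem:orient}(b), a region within $3H$ of that position was
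scarred. The range of $u$ contains that position.

In every case we have found a heavy spell, running during $u$, in a face touched by
$u$ and within $O(\lambda^*)$ regions of $I'$. Charge the face of $I'$ to it.

If two faces of $I'$ are charged to the same spell, then $I'$ was wiped between
them. When the scar was next to $x$, the wiping round is troubled for this spell.
Otherwise the round of the sink is troubled, since it must end no later than the
wipe. So a spell with $j$ troubled rounds is charged $O(\lambda^*(1+j))$ times.
Parts 3, 4 and 5 give the claim.

\medskip
Parts 2, 5 and 6 bound the three terms of $\wt(C)$.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

Let $K_0$ be the least level with $2^{\ell/10}\ge n^3$ that exceeds a large
constant. Take an initial configuration of level $K_0$ holding $x$ with at least
$2n$ blanks on each side. Place the head in the left margin, and encode down to
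level $k_0$.

This is a block code. Since $B_{K_0}=\log n\cdot2^{O(K_0^2)}$, it has the claimed
block size and length. Put $\sigma_k=0$ for $k\le K_0$. For larger $k$, let
$\sigma_k$ be the time at which level $k-1$ finishes closing.

\subsection{The physical level}

The machine $M$ is $M_{k_0}$ with one addition. It remembers the direction of its
last move, and reads the ordinary blank symbol as a blank cell of that side. It
never writes the ordinary blank.

Call a beat \emph{unreliable} if it is a fault or directly follows one. A reliable
beat assigns the proper side to a cell not visited before. If a fault leaves an
ordinary blank behind, we regard it as having written whichever blank is read there
next. So we get a run of $M_{k_0}$ that deviates only at unreliable beats.

End a step after each unreliable beat, at the end of each round, and at the horizon.
A step is correct if it is a full round of reliable beats that starts at time $0$ or
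follows a reliable end of a round. It wipes the plots within $20R$ of its home.

A faulty step changes lasting fields in at most one cell. Its range has length
$O(\lambda R)$, so it can be given weight $O(\lambda)$. Each fault causes at most
three faulty steps, all within two steps of it. Hence
$\wt(C)\le O(\lambda)\load(C^{+2})$, and we have a trajectory. The proviso on the
horizon is the same as in Lemma~\ref{lem:scale}.

\subsection{Fault estimation}

From now on assume~\eqref{eq:sparse} for a large constant $\beta$. Nothing else in
the proof is probabilistic.

\begin{lemma}\label{lem:correct}
There is no runaway. For every $K\ge K_0$, all steps of level $K$ between
$\sigma_K$ and $\sigma_{K+1}$ are correct.
\end{lemma}
\begin{proof}
We argue by induction in time. If the steps of level $K$ are correct, they use
$2^{\ell/5}2^{O(K^3)}<2^\ell$ ticks of the clock, including tours and lifting. So
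closing is completed, by time $T_{K+1}$. By~\eqref{eq:sparse}, $E_K$ has no point up
to that time.

Suppose that the first failure is a faulty step $u$ of the top level $K$. Put the
horizon at its end. Lemma~\ref{lem:scale} makes all levels up to $K$ trajectories.
By Lemma~\ref{lem:top}(c), every face of level $K$ has $\vis<P$. So the load is
zero, and (H3) gives $\wt(u)\le\wt(u)/\Lambda$. This is impossible.

Suppose instead that the first failure is a runaway on a level $k<K$. Put the
horizon at the move completing it, and add this time to every $E_j$. The episode
contains no inspection, and hence no end of a correct step of any higher level. So
it lies in the last step $u$ of level $K$.

Consider the interval of the initial configuration of level $K$. It contains $0$
and has length at least $Q_KR_K$. It contains no original cell of any lower level,
because each part of it was encoded initially, converted by an extension or
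inspected. So the runaway has crossed it, and $\wt(u)\ge Q_K$. But (H3), with load
at most $1$, gives $\wt(u)\le2\Lambda_K$. This is again a contradiction.
\end{proof}

Fix a horizon $\tau$ at the end of a step of the current top level $K$. Let
$e_k=|E_k\cap[1,\tau]|$. Let $U_k$ be the total weight of the faulty steps of level
$k$, plus the sum of $\lfloor\vis/P\rfloor$ over all its faces. Call a step of level
$k+1$ \emph{clean} if it is correct and contains no faulty or slow move.

\begin{lemma}\label{lem:waste}
For $k<K$, both $U_k$ and the number of steps of level $k+1$ that are not clean are
at most $\sum_{j\ge k}T_{j+1}^{O(1)}e_j$.
\end{lemma}
\begin{proof}
We have $U_K=0$. Applying (H3) to all faulty moves bounds their weight by $2\Lambda$
times the sum of $e_k$ and the terms $\lfloor\vis/P\rfloor$.

After $\sigma_{k+1}$, each small face lies within one face $\phi$ of level $k+1$.
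Suppose that no faulty step is near $\phi$ and that $\vis(\phi)<P^*$. Then $O(p^*)$
steps are close to $\phi$, by Lemma~\ref{lem:feather}. By Lemmas~\ref{lem:size}
and~\ref{lem:top}(c), the small face has $\vis<P$.

The remaining faces have at most $T_{k+1}^{O(1)}U_{k+1}$ steps near them in total.
Hence $U_k\le T_{k+1}^{O(1)}(e_k+U_{k+1})$. Since $T_{k+1}\ge T_k^2$, iterating
gives the first bound.

It remains to count slow moves. Consider a change of version with no harmful write
within $10R$ since the third-last update, and whose stages were not interrupted by a
faulty move. Its first pass either confirms that all inputs are codewords, or turns
on \fld{Careful} until they are. So it produces exact codewords.

Active words are therefore spoiled only $O(1)$ times per harmful write or faulty
move. Each occasion causes $O(Q')$ slow moves, and a faulty move can cause one more
by turning on \fld{Careful}. There are at most $T_{k+1}^{O(1)}U_k$ harmful writes.
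The second bound follows.
\end{proof}

If $\beta$ is large enough, \eqref{eq:sparse} makes any fixed sum of the form
$\sum_jT_{j+1}^{O(1)}e_j$ at most $\tau/100$. In particular, the total duration of
the steps that are not clean is at most $\tau/100$.

\subsection{Time redundancy and output}

Call a moment \emph{clean} if the steps containing it are clean on all levels above
$k_0$, up to the current top.

In a clean step the home follows the sink. By Lemma~\ref{lem:converge}, there are
$O(Q_k)$ moves per beat. None of these moves is slow, and no step of the top program
is slow. By Lemma~\ref{lem:fast}, one step of the top level $K$ therefore contains
at most
\[
 Q_{k_0}2^{O(k_0)}\prod_{k_0\le k<K}Q_kQ_{k+1}2^{O(k)}=B_K^2\,2^{O(K^2)}
\]
clean moments.

An iteration takes $2^{O(K^2)}$ top steps, amortized, and simulates $m_K/2$ steps of
$G$. Its cost per simulated step is thus $B_K2^{O(K^2)}$ clean moments.

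A level $K>K_0$ is reached before the answer only if $t\ge2^{\ell_{K-1}/10}$. So all
levels used satisfy
\[
 B_K\le\log N\cdot2^{O(K^2)},\qquad K=O((\log\log N)^{1/3}).
\]
The iterations therefore take $N\log N\cdot2^{O((\log\log N)^{2/3})}$ clean moments.

Tours and lifts take at most $(n+s)^2(\log N)^{O(1)}$ clean moments. If $n$ is
large, $s\le n$ and $t\le n^3$, none occurs before the answer, thanks to the
margins. In all other cases this quantity is $O(N)+s^2(\log N)^{O(1)}$.

Let $T_0$ bound the number of clean moments until $K+1$ top steps after the answer.
We have shown that $T_0$ has the form claimed in the theorem.

Call a step \emph{good} if it is correct and starts with $\fld{Out}=y$. After the
answer, all top steps are good, and lifting preserves \fld{Out}. If a step and its
predecessor are both clean and good, all its moves are good. Indeed, the stages of
the predecessor set $\fld{Out}=y$, and later inspections copy the same value. The
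first step after a lift needs no predecessor.

Going down the levels, omit one initial step on each. All these omitted steps are
covered by $T_0$. Among the remaining steps, let $b_k$ count those of level $k$ that
are not good. Then
\[
 b_k\le2T_{k+1}\bigl(b_{k+1}+\text{number of unclean steps of level }k+1\bigr).
\]
By Lemma~\ref{lem:waste} and the choice of $\beta$, at most $T_0+\tau/50$ of the
first $\tau$ physical states have $\fld{Out}\ne y$.

Finally, let $\tau_1\ge100T_0$ be arbitrary, and let $\tau$ be the end of the top
step containing it. This step has at most $(\log(n+\tau))^{O(1)}$ clean moments and
at most $\tau/100$ others. So $\tau\le2\tau_1$, after increasing $T_0$ by a constant
factor. Fewer than $\tau_1/10$ of the first $\tau_1$ states are then wrong. This
proves Theorem~\ref{thm:main}. \qed

\section{Lower bounds}\label{sec:lower}

A few faults can be placed anywhere, provided that the run is first delayed by a
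random amount.

\begin{lemma}[Delay]\label{lem:delay}
Consider a run with $\kappa\ge1$ faults, all after time $\tau_0$. Put
$L=\lceil\kappa\eps^{-\kappa}\rceil$, and suppose that $\tau_0\ge L/\eps$. Then some
$\eps$-bounded noise produces this run with probability $1$, delayed by between $1$
and $L$ steps.
\end{lemma}
\begin{proof}
Choose $j$ uniformly from $\{1,\dots,L\}$. At $j$ uniformly chosen times in
$[1,\tau_0]$, let a fault leave the configuration unchanged. Then apply the given
faults, each $j$ steps later.

Split a set $A$ into its part $A_1$ up to $\tau_0$ and the rest $A_2$. Given $j$,
the set $A_1$ consists of faults with probability at most
$(L/\tau_0)^{|A_1|}\le\eps^{|A_1|}$. If $1\le|A_2|\le\kappa$, then $A_2$ consists of
faults with probability at most $\kappa/L\le\eps^{|A_2|}$. If $|A_2|>\kappa$, this
probability is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
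Since $\psi$ is injective, the blocks other than the first and the last two occupy
$w=\Omega(n)$ cells. Call these cells the middle.

(a) Write $T=T(n)$. Without noise, the head must cross the middle within $T$ steps
on every input. In particular, $T\ge w$.

Consider the first $100T$ steps of the noise-free run on $0^n$. Choose a cut $c_1$
in the second quarter of the middle and a cut $c_2$ in the third quarter, each
crossed $O(T/w)$ times. The head spends at least $50T$ steps to the left of $c_2$,
or at least $50T$ steps to the right of $c_1$. At least $40T$ of these steps have
$\fld{Out}=0$.

In the first case, change the last input bit to $1$. Whenever the head would cross
$c_2$, let a fault keep it in place and give it the state in which it next returns
in the run on $0^n$.

In the second case, change the first input bit to $1$. When the head first crosses
$c_1$, let a fault give it the corresponding state of the run on $0^n$. From then
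on, treat its attempts to cross $c_1$ as in the first case.

Either way we use $\kappa=O(T/w)$ faults, all after time $\Omega(w)$. They reproduce
the $40T$ wrong states within $101T$ steps.

If $\kappa\le c\log n$ for a small enough $c=c(\eps)$, then Lemma~\ref{lem:delay}
applies with a delay of at most $T$. With probability $1$, more than a tenth of the
first $102T$ states are then wrong. Hence $T/w=\Omega(\log n)$.

(b) Suppose that the statement fails for some large $n$ and some $T$. Take three
inputs with different answers that differ only in their last two bits. Their
noise-free runs agree for the first $w$ steps. Put $L=\lceil1/\eps\rceil$.

Suppose that one of these runs leaves cell $0$ after time $w$ and stays away for
more than $L+1$ steps, until after time $T+1$. Let one fault write a wrong answer at
that departure. By Lemma~\ref{lem:delay}, cell $0$ is surely wrong at a fixed time
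greater than $T$.

So each of the three runs either never visits cell $0$ after time $w$, or eventually
stays within distance $L+1$ of it. At most one run is of the first type, since all
runs of that type leave the same symbol in cell $0$. Thus two are of the second
type.

At a late time, $O(L)$ faults can rewrite the neighborhood of $0$, and set the head
and state, so as to turn one of these runs into the other. By
Lemma~\ref{lem:delay}, cell $0$ is then surely wrong at all sufficiently late
times. This is a contradiction.
\end{proof}

\section{Discussion}

\paragraph{The exact slowdown.}
For padded inputs, the optimal slowdown lies between $\Omega(\log N)$ and
$\log N\cdot2^{O((\log\log N)^{2/3})}$. We do not know whether $O(\log N)$ can be
attained. Our construction loses a factor on every level, both in density and in the
number of faults tolerated.

\paragraph{Growth of the work area.}
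We were not able to remove the term $s^2$. If the top program could expand quickly
into blank tape, a small imitation of it could carry the head very far. Property
(H3) would then fail. The tours prevent this by making an imitation use up one
forged cell for every cell it gains.

\paragraph{Independent faults.}
Theorem~\ref{thm:main} covers independent faults as a special case. Both parts of
Theorem~\ref{thm:lower} use correlations between faults. We leave open whether, for
independent faults, a smaller slowdown is possible, and whether the present slowdown
can be combined with reading the answer from a fixed cell.

\begin{thebibliography}{99}
\bibitem{CG13} I.~\c{C}apuni and P.~G\'acs. A Turing machine resisting isolated
bursts of faults. \emph{Chicago J. Theoret. Comput. Sci.}, 2013. arXiv:1203.1335.
\bibitem{CG} I.~\c{C}apuni and P.~G\'acs. A reliable Turing machine.
arXiv:2112.02152, 2021.
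\bibitem{CHS} G.~Cohen, B.~Haeupler and L.~J. Schulman. Explicit binary tree codes
with polylogarithmic size alphabet. In \emph{Proc. STOC}, 2018.
\bibitem{G86} P.~G\'acs. Reliable computation with cellular automata.
\emph{J. Comput. System Sci.} 32:15--78, 1986.
\bibitem{G01} P.~G\'acs. Reliable cellular automata with self-organization.
\emph{J. Stat. Phys.} 103:45--267, 2001.
\bibitem{GG} P.~G\'acs and A.~G\'al. Lower bounds for the complexity of reliable
Boolean circuits with noisy gates. \emph{IEEE Trans. Inform. Theory} 40:579--583,
1994.
\bibitem{GZ} M.~Gupta and R.~Y. Zhang. Error correction for message streams.
arXiv:2307.07087.
\bibitem{HS} S.~Hart and M.~Sharir. Nonlinearity of Davenport--Schinzel sequences
and of generalized path compression schemes. \emph{Combinatorica} 6:151--177, 1986.
\bibitem{He} F.~C. Hennie. One-tape, off-line Turing machine computations.
\emph{Information and Control} 8:553--578, 1965.
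\bibitem{vL} J.~H. van Lint. \emph{Introduction to Coding Theory}, 3rd edition.
Springer, 1999.
\bibitem{MG} J.~Misra and D.~Gries. Finding repeated elements.
\emph{Sci. Comput. Programming} 2:143--152, 1982.
\bibitem{vN} J.~von Neumann. Probabilistic logics and the synthesis of reliable
organisms from unreliable components. In \emph{Automata Studies}. Princeton
University Press, 1956.
\bibitem{Sp} D.~A. Spielman. Highly fault-tolerant parallel computation. In
\emph{Proc. FOCS}, 1996.
\bibitem{Toom} A.~L. Toom. Stable and attractive trajectories in multicomponent
systems. In \emph{Multicomponent Systems}, pages 549--575. Dekker, 1980.
\end{thebibliography}
\end{document}
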